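\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\Prop}{\mathbb{P}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\btrue}{\mathsf{true}}
\newcommand{\bfalse}{\mathsf{false}}
\newcommand{\ask}{\mathsf{ask}\,}
\newcommand{\out}{\mathsf{out}\,}
\newcommand{\Some}{\mathsf{Some}\,}
\newcommand{\None}{\mathsf{None}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\hasvalue}{\mathrel{\triangleright}}
\newcommand{\redT}{\preceq_{\mathsf T}}
\newcommand{\redm}{\preceq_{\mathsf m}}
\newcommand{\redtt}{\preceq_{\mathsf{tt}}}
\newcommand{\sdec}[2]{\mathcal S_{#1}(#2)}
\newcommand{\dec}{\mathsf{D}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\UPT}{\mathsf{UPT}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\LEM}{\mathsf{LEM}}
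\newcommand{\DNE}{\mathsf{DNE}}
\newcommand{\WLEM}{\mathsf{WLEM}}
\newcommand{\WLEMB}{\mathsf{WLEM}_{\bool}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\PE}{\mathsf{PE}}
\newcommand{\AUC}{\mathsf{AUC}}
\newcommand{\EPF}{\mathsf{EPF}}

\begin{document}

\title{The Strength of Post's Theorem for Oracles\\
in the Calculus of Inductive Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Strength of Post's Theorem for Oracles in CIC}
\institute{}
\maketitle

\begin{abstract}
The relativised form of Post's theorem says that a predicate $p$
Turing-reduces to an oracle $q$ if $p$ and its complement are semi-decidable
in $q$. Forster, Kirst, and Mück state it, with no hypothesis on $q$, for
their synthetic notion of oracle computation in the Calculus of Inductive
Constructions (CIC). We show that in this generality it is not constructive,
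determine its strength, and prove what holds in its place.

Without any assumption, $p$ reduces to the predicate of finite conjunctions of
answers of $q$, and the same holds for every functional relation with
semi-decidable graph. Under Markov's principle, a semi-decidable oracle
satisfies the theorem exactly if its finite disjunctions reduce to it, which
covers the halting problem. For arbitrary oracles, the uniform version of the
theorem is equivalent to excluded middle. Given propositional extensionality,
the plain version holds if and only if excluded middle holds or negations are
decided by a boolean function. Given an enumeration of the partial functions,
excluded middle is equivalent to Markov's principle together with the theorem
for predicates on $\nat$, and this refines to every level of the arithmetical
hierarchy. The last result is proved by a finite injury argument.
\end{abstract}

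\section{Introduction}

Synthetic computability~\cite{Richman,Bauer} treats the functions of a
constructive foundation as the computable ones, so that no machine model has to
be mentioned. The Calculus of Inductive Constructions (CIC) suits this approach
because it separates functions from total functional relations. Classical
principles can then be studied alongside axioms for
computability~\cite{ForsterCT}, and one can ask how much classical logic a given
theorem needs. For Post's theorem~\cite{Post}, that a predicate is decidable if
it and its complement are semi-decidable, the answer is known: it is equivalent
to Markov's principle ($\MP$)~\cite{TvD,Bauer,FKS}.

Forster, Kirst, and Mück~\cite{FKM} extend the approach to oracles. They describe
an oracle computation by a tree that asks one question at a time, and derive
Turing reducibility $p\redT q$ and relative semi-decidability $\sdec q p$.
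Their main result is the relativised Post theorem
\[
\PT(q)~:=~\forall X.\,\forall p:X\to\Prop.\;
\sdec q p\to\sdec q{\overline p}\to p\redT q .
\]
It is stated for all $q$ and described as fully
constructive~\cite[Sect.~9]{FKM}. The proof interleaves the two semi-deciders.

Interleaving has a logical cost. An answer to a question $y$ comes with a proof
of $qy$ or of $\neg qy$. If $px$ holds, then the questions of the first
semi-decider have answers, but nothing is known about those of the second, and
a sequential computation cannot get past an unanswered question. The argument
therefore needs $q$ to be \emph{definite}, that is,
$\forall y.\,qy\lor\neg qy$. This leaves open whether another argument proves
the statement as printed, and for which oracles excluded middle ($\LEM$) can be
avoided. We answer the first question negatively and give an exact criterion
for the second on a class that includes the semi-decidable oracles.

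\paragraph{Contribution}
We write $\PT$ for $\forall q.\,\PT(q)$ and prove the following.
\begin{enumerate}
\item For all $p$ and $q$, $\sdec q p$ and $\sdec q{\overline p}$ imply
  $p\redT q^\land$, where $q^\land$ tests a finite list of proposed answers at
  once (Theorem~\ref{thm:conj}). This needs no assumption, extends to functional
  relations, and contains the definite case.
\item Under $\MP$, a semi-decidable $q$ satisfies $\PT(q)$ if and only if
  $q^\lor\redT q$, where $q^\lor$ tests finite disjunctions. The criterion
  relativises (Theorem~\ref{thm:criterion}), and shows that for
  $\Sigma_n$-complete oracles double negation elimination for $\Sigma_n$
  suffices in place of $\Sigma_n$-$\LEM$.
\item The version of $\PT$ in which the reduction depends only on the two
  semi-deciders, as it does in~\cite{FKM}, is equivalent to $\LEM$
  (Theorem~\ref{thm:uniform}). Under propositional extensionality, $\PT$ itself
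  is equivalent to the disjunction of $\LEM$ and a boolean form of weak excluded
  middle (Theorem~\ref{thm:pe}).
\item Given an enumeration of the partial functions, $\LEM$ is equivalent to
  $\MP$ together with $\PT$ for predicates on $\nat$. Under $\MP$, the theorem
  for $\Sigma_n$ oracles is equivalent to $\Sigma_n$-$\LEM$
  (Theorem~\ref{thm:nat} and Corollary~\ref{cor:levels}).
\end{enumerate}

\paragraph{Outline}
Section~\ref{sec:oracle} recalls oracle computability. The positive results are
proved in Sections~\ref{sec:conj} and~\ref{sec:enum}, first for arbitrary
oracles and then for enumerable ones. Section~\ref{sec:lem} derives classical
principles from $\PT$ by short direct arguments, and Section~\ref{sec:nat}
treats predicates on $\nat$ by the priority method.
Section~\ref{sec:discussion} discusses related work and what remains open.
Standard definitions and all axioms are collected in
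Appendix~\ref{sec:glossary}.

\section{Synthetic Oracle Computability}
\label{sec:oracle}

We work in CIC with its universe $\Prop$ of propositions, and name every axiom
where it is used. A proposition $P$ is \emph{decided} if
$\dec P:=P\lor\neg P$ holds. A predicate is \emph{definite} if all its instances
are decided, and \emph{stable} if they all satisfy $\neg\neg P\to P$. We write
$v\hasvalue z$ if the partial value $v$ has value $z$, and $\rho^s v$ for its
evaluation for $s$ steps.

The following notions are those of~\cite{FKM}, for boolean answers and with the
inductive interrogation relation unfolded. A \emph{tree} is a partial function
$\sigma:\bool^*\pto Y+O$. It maps the answers received so far to a question
$\ask y$ or an output $\out o$. A \emph{path} of $\sigma$ with output $o$ is a
list $c=[(y_0,a_0),\dots,(y_{n-1},a_{n-1})]$ such that
\[
\sigma[a_0,\dots,a_{j-1}]\hasvalue\ask y_j\ \text{ for all }j<n
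\qquad\text{and}\qquad
\sigma[a_0,\dots,a_{n-1}]\hasvalue\out o .
\]
A relation $R:Y\to\bool\to\Prop$ \emph{validates} $c$ if $R\,y\,a$ for all
$(y,a)\in c$. A functional $F:(Y\to\bool\to\Prop)\to(X\to O\to\Prop)$ is
\emph{computable} if there is $\tau:X\to\bool^*\pto Y+O$ such that, for all $R$,
$x$, and $o$, we have $F\,R\,x\,o$ exactly if $R$ validates some path of
$\tau x$ with output $o$.

A predicate $q:Y\to\Prop$ acts as an oracle through the relation $\hat q$ with
$\hat q\,y\,\btrue:=qy$ and $\hat q\,y\,\bfalse:=\neg qy$. We call
$G:X\to O\to\Prop$ \emph{computable in $q$} if
$\forall xo.\;G\,x\,o\leftrightarrow F\,\hat q\,x\,o$ for some computable $F$.
Then $p\redT q$ says that $\hat p$ is computable in $q$, and $\sdec q p$ says
that $\lambda x\,(o:\unit).\,px$ is computable in $q$. We use the following
results of~\cite[Sects.~4--8]{FKM}, none of which depends on $\PT$.

\begin{fact}\label{fact:basic}
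\begin{enumerate}
\item The identity, the functionals $\lambda Rxo.\,fx\hasvalue o$ for partial
  $f$, and the search
  $\lambda Rxn.\;R\,(x,n)\,\btrue\land\forall m<n.\,R\,(x,m)\,\bfalse$
  are computable. Computable functionals are closed under transforming the
  input by a function, case distinction on a boolean function of the input,
  composition, and sequencing
  $\lambda Rxo.\,\exists o'.\,F_1R\,x\,o'\land F_2R\,(x,o')\,o$.
\item The relation $\redT$ is a preorder containing $\redm$. Decidable
  predicates reduce to every oracle, and semi-decidable predicates are
  semi-decidable in every oracle.
\item If $q$ is definite and $p\redtt q$, then $p\redT q$.
\item If $F$ is computable and $d:Y\to\bool$, then there is $f:X\pto O$ with
  $fx\hasvalue o\leftrightarrow F\,(\lambda ya.\,a=dy)\,x\,o$.
\end{enumerate}
\end{fact}

In (3), $p$ is clearly definite as well. By composition, a relation computable
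in $q$ is computable in every $q'$ with $q\redT q'$.

Our positive results all use the same search. It needs the tested predicate to
be decided only on inputs for which there is something to find.

\begin{lemma}\label{lem:search}
Let $G:X\to O\to\Prop$ be functional, $r:X\times\nat\to\Prop$, and
$g:X\times\nat\pto O$. Suppose that
\begin{enumerate}
\item $r(x,n)$ implies $g(x,n)\hasvalue o$ and $G\,x\,o$ for some $o$, and
\item $G\,x\,o$ implies $\exists n.\,r(x,n)$ and $\forall n.\,\dec(r(x,n))$.
\end{enumerate}
Then $G$ is computable in $r$, by a functional that depends only on $g$.
\end{lemma}
\begin{proof}
Let $F$ search for the least $n$ such that $(x,n)$ is answered by $\btrue$, and
then evaluate $g(x,n)$. By (1), $F\,\hat r\,x\,o$ implies $G\,x\,o$. Conversely,
if $G\,x\,o$, then by (2) there is a least $n$ with $r(x,n)$. By (1) and
functionality, $g(x,n)\hasvalue o$. \qed
\end{proof}

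\section{Post's Theorem with Conjunctive Questions}
\label{sec:conj}

The individual questions on a path of a semi-decider need not be decided.
However, once some path is known to be valid, we can tell of every path whether
it is valid as a whole. To exploit this, define
\[
q^\land:(Y\times\bool)^*\to\Prop,\qquad
q^\land c~:=~\forall (y,a)\in c.\;\hat q\,y\,a .
\]
Thus $q^\land c$ says that $\hat q$ validates $c$. Clearly
$q\redm q^\land\redtt q$.

\begin{lemma}\label{lem:paths}
If $c$ and $c'$ are paths of the same tree and $q^\land c$, then $c'=c$ or
$\neg q^\land c'$.
\end{lemma}
\begin{proof}
We compare the paths from the left. Suppose they agree on their first $j$
entries. The tree has at most one value at the common list of answers, so either
both paths end there and are equal, or both continue with the same question $y$.
If their answers to $y$ agree, we proceed to $j+1$. Otherwise the answer in $c$
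refutes the answer in $c'$. \qed
\end{proof}

We prove more than $\PT$ asks for. Let $O$ be $\bool$ or $\nat$, and let
$G:X\to O\to\Prop$ be a functional relation whose graph
$\lambda(x,o).\,G\,x\,o$ is semi-decidable in $q$, by trees $\tau(x,o)$. The
\emph{graph theorem} $\GT(q)$ says that all such $G$ are computable in $q$.
If $\sdec q p$ and $\sdec q{\overline p}$, then $\hat p$ is such a relation, by
case distinction on the boolean. So $\GT(q)$ implies $\PT(q)$.

Fix $G$ and $\tau$. A \emph{certificate} for $x$ is a pair $(o,c)$ such that $c$
is a path of $\tau(x,o)$. Then $G\,x\,o$ holds if and only if there is a
certificate $(o,c)$ for $x$ with $q^\land c$. Certificates are enumerated by a
function $C\,x\,n$ with optional values. It decodes $n$ as a triple
$(o,l,s):O\times\bool^*\times\nat$ and evaluates $\tau(x,o)$ for $s$ steps at
every prefix of $l$. If the proper prefixes yield questions and $l$ yields an
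output, it returns $o$ with the resulting path, and otherwise $\None$.

\begin{lemma}\label{lem:cert}
If $G\,x\,o$, then $q^\land c'$ is decided for every certificate $(o',c')$ for
$x$.
\end{lemma}
\begin{proof}
Take a certificate $(o,c)$ with $q^\land c$. If $o'=o$, apply
Lemma~\ref{lem:paths}. If $o'\neq o$, then $q^\land c'$ would give $G\,x\,o'$,
so $\neg q^\land c'$ by functionality. \qed
\end{proof}

This is all that the search requires.

\begin{theorem}\label{thm:conj}
Let $q$ be any predicate and $O$ be $\bool$ or $\nat$. Every functional relation
$G:X\to O\to\Prop$ whose graph is semi-decidable in $q$ is computable in
$q^\land$, by a functional that depends only on the semi-decider. In particular,
\[ \sdec q p\to\sdec q{\overline p}\to p\redT q^\land . \]
\end{theorem}
\begin{proof}
If $C\,x\,n=\Some(o,c)$, let $r(x,n):=q^\land c$ and let $g(x,n)$ return $o$.
Otherwise, let $r(x,n):=\bot$ and let $g(x,n)$ be undefined. The hypotheses of
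Lemma~\ref{lem:search} hold by the definition of certificates and
Lemma~\ref{lem:cert}. Moreover $r\redT q^\land$, by asking $c$ in the first case
and returning $\bfalse$ in the second. Both functionals are determined by
$\tau$. \qed
\end{proof}

We recover the case covered by the interleaving argument of~\cite{FKM}.

\begin{corollary}\label{cor:definite}
If $q^\land\redT q$, then $\GT(q)$ and $\PT(q)$. This applies to every definite
$q$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:conj}, composition, and Fact~\ref{fact:basic}\,(3). \qed
\end{proof}

Definiteness is far from necessary. Every truth-table degree contains an oracle
for which the theorem is provable outright.

\begin{corollary}\label{cor:closure}
For every $q$ there is $q'$ with $q\redm q'\redtt q$ and $\GT(q')$.
\end{corollary}
\begin{proof}
Consider the formulas
$\varphi::=y\mid\top\mid\neg\varphi\mid\varphi\land\varphi$ with $y:Y$, and let
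$q'\varphi$ be the proposition obtained by reading each atom $y$ as $qy$. Then
$q\redm q'$, and $q'\redtt q$ by induction on formulas. A list of formulas with
proposed answers is expressed by a single formula, so $(q')^\land\redm q'$ and
Corollary~\ref{cor:definite} applies. \qed
\end{proof}

\section{Post's Theorem for Enumerable Oracles}
\label{sec:enum}

If an oracle is semi-decidable, we can wait for its positive answers to appear
instead of asking for them. What remains of a path is a list of negative
answers, which is tested by one question to
\[ q^\lor:Y^*\to\Prop,\qquad q^\lor l~:=~\exists y\in l.\;qy . \]
This leads to an exact criterion, which we state in relativised form. A
\emph{stage predicate} for $q$ is a definite predicate $h:Y\times\nat\to\Prop$
with $h\redT q$ and $\forall y.\;qy\leftrightarrow\exists s.\,h(y,s)$. Every
semi-decidable $q$ has a decidable stage predicate, and every definite $q$ has
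the stage predicate $h(y,s):=qy$.

\begin{theorem}\label{thm:criterion}
Let $q$ have a stage predicate and let $q^\lor$ be stable. The following are
equivalent:
\begin{enumerate}
\item $\GT(q)$,
\item $\PT(q)$,
\item $q^\lor\redT q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $h$ be the stage predicate. We have seen $(1)\to(2)$.

For $(2)\to(3)$, we show that $q^\lor$ and its complement are semi-decidable in
$q$. The predicate $r(l,s):=\exists y\in l.\,h(y,s)$ truth-table reduces to $h$,
so it is definite and $r\redT q$. Since
$q^\lor l\leftrightarrow\exists s.\,r(l,s)$, Lemma~\ref{lem:search} with
$O:=\unit$ yields $\sdec q{q^\lor}$. The complement is semi-decided by the tree
that asks the entries of $l$ in turn and accepts if all answers are $\bfalse$.

For $(3)\to(1)$, take $G$ and $C$ as in Section~\ref{sec:conj}. Let $c^+$ and
$c^-$ list the questions of a path $c$ that are answered by $\btrue$ and
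$\bfalse$, respectively. If $m=\langle n,s\rangle$ and $C\,x\,n=\Some(o,c)$,
let $g(x,m)$ return $o$ and put
\[
b(x,m):=\forall y\in c^+.\,\exists s'\le s.\;h(y,s'),\qquad
r(x,m):=b(x,m)\land\neg q^\lor c^- .
\]
If $C\,x\,n=\None$, let both predicates be $\bot$ and $g(x,m)$ be undefined.
Then $b\redtt h$, so $b$ is definite and $b\redT q$.

If $b(x,m)$ holds, then $r(x,m)\leftrightarrow q^\land c$. If $q^\land c$ holds,
then $b(x,\langle n,s\rangle)$ holds for all large $s$. Together with the
definiteness of $b$ and Lemma~\ref{lem:cert}, this gives the hypotheses of
Lemma~\ref{lem:search}. So $G$ is computable in $r$.

It remains to show $r\redT q$. Run the reduction of $b$, and return $\bfalse$ if
it does. Otherwise run the reduction of $q^\lor$ on $c^-$ and negate the result.
Every output is correct, and $r(x,m)$ leads to the output $\btrue$. Finally
assume $\neg r(x,m)$. If $\neg b(x,m)$, the output is $\bfalse$. If $b(x,m)$,
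then $\neg\neg q^\lor c^-$, hence $q^\lor c^-$ by stability, and the output is
again $\bfalse$. \qed
\end{proof}

For semi-decidable oracles, stability is an instance of Markov's principle.

\begin{corollary}\label{cor:semidec}
Assume $\MP$ and let $q$ be semi-decidable. Then $\PT(q)$ if and only if
$q^\lor\redT q$. Moreover, $\GT(q^\lor)$ always holds.
\end{corollary}
\begin{proof}
Both $q^\lor$ and $(q^\lor)^\lor$ are semi-decidable, hence stable, and
$(q^\lor)^\lor\redm q^\lor$ by concatenation. Apply
Theorem~\ref{thm:criterion} to $q$ and to $q^\lor$. \qed
\end{proof}

Complete oracles meet the criterion at every level of the arithmetical
hierarchy.

\begin{corollary}\label{cor:complete}
Let $n\ge1$ and assume $\Sigma_n$-$\DNE$. Then $\GT(q)$ and $\PT(q)$ hold for
every $\Sigma_n$-complete $q$. In particular, given $\EPF$, they follow from
$\MP$ for the halting problem.
\end{corollary}
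\begin{proof}
Write $qy\leftrightarrow\exists s.\,h(y,s)$ with $h$ in $\Pi_{n-1}$. By
Lemma~\ref{lem:hierarchy}, $h$ is definite, and both $h$ and $q^\lor$ are
$\Sigma_n$. So both many-one reduce to $q$, and $q^\lor$ is stable. Apply
Theorem~\ref{thm:criterion}. \qed
\end{proof}

Definiteness of such an oracle is equivalent to $\Sigma_n$-$\LEM$, which over
Heyting arithmetic is strictly stronger than $\Sigma_n$-$\DNE$~\cite{ABHK}.

\section{Post's Theorem and Excluded Middle}
\label{sec:lem}

We now show that $q^\land$ cannot be replaced by $q$ in
Theorem~\ref{thm:conj}. To decide a given proposition $U$, we use oracles whose
answers are predictable unless they decide $U$. A reduction to such an oracle
can be run on the predicted answers.

\begin{lemma}\label{lem:default}
Let $F$ be computable and $d:Y\to\bool$. There is a partial function $f$ such
that, for all $U$ and $q$ with
$\forall ya.\;\hat q\,y\,a\to a=dy\lor\dec U$, we have
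\[ F\,\hat q\,x\,o~\to~fx\hasvalue o\,\lor\,\dec U . \]
\end{lemma}
\begin{proof}
Take $f$ from Fact~\ref{fact:basic}\,(4). Given a path validated by $\hat q$,
induction on its length shows that $\dec U$ holds or all its answers agree with
$d$. In the latter case $fx\hasvalue o$. \qed
\end{proof}

Interleaving builds the reduction from the two semi-deciders alone. A proof of
this kind establishes the following uniform statement $\UPT$. For all computable
$F_\btrue,F_\bfalse:(Y\to\bool\to\Prop)\to(X\to\unit\to\Prop)$ there is a
computable $F$ such that, for all $p$ and $q$,
\[
(\forall xb.\;\hat p\,x\,b\leftrightarrow F_b\,\hat q\,x\,{\star})~\to~
\forall xb.\;\hat p\,x\,b\leftrightarrow F\,\hat q\,x\,b .
\]

\begin{theorem}\label{thm:uniform}
$\UPT$ is equivalent to $\LEM$.
\end{theorem}
\begin{proof}
Under $\LEM$, the reduction of $q^\land$ to $q$ that asks all questions of a
list and compares the answers is correct for every $q$. Composing it with the
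functional of Theorem~\ref{thm:conj} gives $\UPT$.

Conversely, assume $\UPT$ and fix $U$. Let $X:=\unit$, $Y:=\bool\times\bool$,
and
\[
F_b\,R\,{\star}\,{\star}~:=~R\,(b,\btrue)\,\btrue\land R\,(b,\bfalse)\,\bfalse .
\]
Obtain $F$ from $\UPT$, and $f$ from Lemma~\ref{lem:default} for $d(b,i):=i$.
For $j:\bool$ define
\[
p_j\,{\star}:=(j=\btrue),\qquad
q_j(b,i):=\begin{cases}i=\btrue&\text{if }b=j\\U&\text{if }b\ne j.\end{cases}
\]
Then $F_b\,\hat q_j\,{\star}\,{\star}$ is true for $b=j$ and is $U\land\neg U$
for $b\neq j$. So the premise of $\UPT$ holds for $p_j$ and $q_j$, and we obtain
$F\,\hat q_j\,{\star}\,j$. Each answer of $q_j$ agrees with $d$ or decides $U$.
Hence $f{\star}\hasvalue j\lor\dec U$ for both values of $j$. As $f{\star}$ has
at most one value, $\dec U$ follows. \qed
\end{proof}

Without uniformity there is a second way to satisfy the theorem, namely to know
in advance which semi-decider to run. This is expressed by a boolean form of
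weak excluded middle:
\[
\WLEMB~:=~\exists g:\Prop\to\bool.\;\forall P.\;\neg P\leftrightarrow gP=\btrue .
\]
Under propositional extensionality ($\PE$), there is no third way.

\begin{theorem}\label{thm:pe}
Each of $\LEM$ and $\WLEMB$ implies $\PT$. Assuming $\PE$,
\[ \PT~\leftrightarrow~\LEM\lor\WLEMB . \]
\end{theorem}
\begin{proof}
For $\LEM$, use Corollary~\ref{cor:definite}. Given $g$ as in $\WLEMB$, define a
reduction as follows. If $g(px)=\btrue$, run the semi-decider of $\overline p$
and return $\bfalse$ when it accepts. Otherwise, run the semi-decider of $p$ and
return $\btrue$ when it accepts. Every output is correct, and under either of
$px$ and $\neg px$ the chosen semi-decider accepts.

Now assume $\PE$ and $\PT$. We first prove $\dec U\lor\WLEMB$ for every $U$.
Define $p:\Prop\to\Prop$ and $q:\Prop\times\bool\to\Prop$ by
\[
pP:=\neg P,\qquad q(P,\btrue):=\neg P\lor U,\qquad q(P,\bfalse):=P\land U .
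\]
We have $pP\leftrightarrow q(P,\btrue)\land\neg q(P,\bfalse)$. From left to right
this is clear, and from right to left it follows because $U$ and
$\neg(P\land U)$ imply $\neg P$. Hence $\sdec q p$. Since $\overline pP$ is
$p(\neg P)$, also $\sdec q{\overline p}$. So $\PT$ yields a reduction $F$ of $p$
to $q$.

The answer $\bfalse$ to $(P,\btrue)$ proves $\neg U$, and the answer $\btrue$ to
$(P,\bfalse)$ proves $U$. Thus Lemma~\ref{lem:default} applies with $d(P,i):=i$.
Using it at the inputs $\bot$ and $\top$, we obtain $\dec U$, or else
$f\bot\hasvalue\btrue$ and $f\top\hasvalue\bfalse$. In the latter case, choose
$s$ such that both values are reached within $s$ steps, and let $gP$ be $\btrue$
exactly if $\rho^s(fP)=\Some\btrue$. If $\neg P$, then $P=\bot$ by $\PE$, so
$gP=\btrue$. If $P$, then $P=\top$, so $gP=\bfalse$. Hence $g$ witnesses
$\WLEMB$.

Taking $U:=\WLEMB$ shows that $\WLEMB$ is decided. If it holds, we are done. If
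it fails, then $\dec U$ holds for every $U$. \qed
\end{proof}

The disjunction simplifies in the presence of unique choice ($\AUC$) or of an
enumeration of the partial functions ($\EPF$).

\begin{corollary}\label{cor:pe}
Assume $\PE$. Then $\PT$ implies $\WLEM$. Under $\AUC$ it is equivalent to
$\WLEM$, and under $\EPF$ it is equivalent to $\LEM$.
\end{corollary}
\begin{proof}
Both $\LEM$ and $\WLEMB$ imply $\WLEM$. Given $\WLEM$, the relation
$\lambda Pb.\,(\neg P\leftrightarrow b=\btrue)$ is total and functional, so
$\AUC$ yields $\WLEMB$. Given $\WLEMB$, there is a partial function that is
defined at $n$ exactly if $\theta_nn$ is not. It has no code, so $\EPF$ refutes
$\WLEMB$. \qed
\end{proof}

It is well known that $\WLEM$ does not follow from $\PE$; it fails in presheaf
models. Hence $\PT$ is not provable in CIC.

\section{Post's Theorem on the Natural Numbers}
\label{sec:nat}

The proof of Theorem~\ref{thm:pe} takes propositions as inputs, whereas
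computability theory is about predicates on $\nat$. We now show that the
restriction to $\nat$ does not help, even if $p$ is semi-decidable. Throughout
this section we assume $\EPF$.

The idea is to attach two questions to each input $x$, whose disjunction is
$px$. We watch a reduction run on $x$ until it asks one of them. We then make
the other one true and tie the one that was asked to $U$. Now $px$ holds, so the
reduction terminates, and its question has an answer, which decides $U$. The
difficulty is that the reduction may first ask about other inputs, whose status
can still change. We control these changes by finite injury, in the manner of
Friedberg and Muchnik~\cite{Friedberg,Muchnik}.

We take $W:=\nat\times\nat$ as the type of inputs, called \emph{witnesses}, and
$W\times\bool$ as the type of questions. Both are in bijection with $\nat$. By
$\EPF$ and coding, there are
\[
\xi:\nat\to W\to\bool^*\pto(W\times\bool)+\bool
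\qquad\text{and}\qquad\kappa:\nat\to\nat
\]
such that for every family of trees $\tau$ and every $k$ there is $e$ for which
$\xi_e$ has the same values as $\tau$ and $\kappa e=k$. The number $\kappa e$
selects the proposition that $e$ will be used to decide.

\paragraph{The construction}
By recursion on the stage $s$, we define a function $m_s$ that gives some
witnesses a boolean \emph{mark}, and numbers $r_s(e)$. In $m_0$ no witness is
marked, and $r_0(e):=0$. The \emph{current witness} of $e$ is
$x_s(e):=(e,r_s(e))$. We write $\overline\imath$ for the negation of a boolean
$i$.

The \emph{simulation} of $e$ at stage $s$ runs for at most $s$ rounds, starting
with the empty list $l$. With $x:=x_s(e)$, each round inspects
$\rho^s(\xi_e\,x\,l)$. If the result is $\out\bfalse$, the simulation succeeds
and proposes the mark $\btrue$. If the result is $\ask(x',i)$ with $x'=(e',r')$
and $r'\le s$, the first applicable case below is taken:
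\begin{enumerate}
\item[(a)] If $x'=x$, succeed and propose the mark $\overline\imath$.
\item[(b)] If $x'$ has mark $\overline\imath$ in $m_s$ and $\kappa e'=\kappa e$,
  succeed and propose the mark $\btrue$.
\item[(c)] If $x'$ is marked in $m_s$, append $\btrue$ to $l$ and continue.
\item[(d)] Otherwise, append $\bfalse$ to $l$ and continue.
\end{enumerate}
On any other result, or when the rounds are used up, the simulation fails.

We say that $e$ is \emph{ready} at stage $s$ if $e\le s$, its current witness is
unmarked in $m_s$, and its simulation succeeds. This is decidable. The least
ready $e$, if there is one, \emph{acts}. Then $m_{s+1}$ extends $m_s$ by giving
$x_s(e)$ the proposed mark, and every $e'>e$ is \emph{injured}, which means that
we set $r_{s+1}(e'):=s+1$. Nothing else changes. In particular, marks are
permanent, and $r_s(e)$ is at most $s$ and non-decreasing in $s$.

For $u:\nat\to\Prop$ and $x=(e,r)$ we define
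\begin{align*}
p\,x&~:=~\exists s.\;x\text{ is marked in }m_s,\\
q_u(x,i)&~:=~\exists s\,j.\;x\text{ has mark }j\text{ in }m_s
  \,\land\,(j=i\lor u(\kappa e)).
\end{align*}
So if $x$ has mark $j$, then $q_u(x,j)$ holds and
$q_u(x,\overline\jmath)\leftrightarrow u(\kappa e)$.

\begin{lemma}\label{lem:instance}
The predicate $p$ is semi-decidable, and $\sdec{q_u}p$,
$\sdec{q_u}{\overline p}$, and $p\redtt q_u$ hold. If $u$ is $\Sigma_n$ with
$n\ge1$, then so is $q_u$.
\end{lemma}
\begin{proof}
Semi-decidability is clear and gives $\sdec{q_u}p$. We have
$px\leftrightarrow q_u(x,\btrue)\lor q_u(x,\bfalse)$, which is a truth-table
reduction. It also shows that $\neg px$ holds exactly if both questions are
answered by $\bfalse$, so $\sdec{q_u}{\overline p}$. Finally, $q_u$ is an
existential quantification over a decidable case distinction between $\bot$,
$\top$, and $u(\kappa e)$, so Lemma~\ref{lem:hierarchy} applies. \qed
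\end{proof}

Constructively we cannot pass to a stage after the last injury. We use the
familiar numerical bound instead.

\begin{lemma}\label{lem:injury}
The number $N_s(e)$ of stages $t<s$ at which $e$ is injured is less than $2^e$.
\end{lemma}
\begin{proof}
We have $N_s(0)=0$. For $t<s$, $r_t(e)$ takes at most $N_s(e)+1$ values, and $e$
acts at most once for each. Hence $N_s(e+1)\le 2N_s(e)+1$. \qed
\end{proof}

The next lemma says that every attempt to decide the proposition either succeeds
or uses up one injury.

\begin{lemma}\label{lem:step}
Assume $\MP$. Let $\xi_e$ compute a reduction of $p$ to $q_u$, let
$k:=\kappa e$, and suppose $\neg\neg uk'$ for all $k'\neq k$. Then for every
$s$, we have $\dec(uk)$ or $e$ is injured at some stage $\ge s$.
\end{lemma}
\begin{proof}
Let $I$ be the second alternative and $x:=x_s(e)$. Whenever a simulation of $e$
is in case (c), the mark of $x'$ is $i$ or $\kappa e'\ne k$. Therefore:
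\begin{equation}\label{eq:c}
\text{in case (c), $\neg\neg q_u(x',i)$, so the only possible answer is $\btrue$.}
\end{equation}

\emph{Step 1: $I\lor px$.} This statement is $\Sigma_1$, so by $\MP$ it suffices
to refute $\neg I\land\neg px$. Under this assumption, $x$ is the current
witness of $e$ and unmarked at all stages $\ge s$. Since $\neg px$, the tree
$\xi_ex$ has a path $c$ with output $\bfalse$ and $q_u^\land c$. Choose
$t\ge\max(s,e,|c|+1)$ so large that
\begin{itemize}
\item $\rho^t$ evaluates $\xi_ex$ at all prefixes of the list of answers of $c$,
\item every witness $(e',r')$ occurring in $c$ has $r'\le t$, and
\item every $x'$ with an entry $((x',i),\btrue)$ in $c$ is marked in $m_t$.
\end{itemize}
The last condition can be met because $q_u(x',i)$ provides a stage at which $x'$
is marked. The simulation of $e$ at stage $t$ follows $c$ until it succeeds.
Indeed, in case (c) the answer in $c$ is $\btrue$ by~\eqref{eq:c}, and in case
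(d) it is $\bfalse$ by the choice of $t$. If it reaches the end of $c$, it finds
$\out\bfalse$ and succeeds. So $e$ is ready at stage $t$. Then either $e$ acts,
giving $px$, or a smaller number acts, giving $I$. Both are contradictions.

\emph{Step 2: $px$ implies $\dec(uk)\lor I$.} Since $x$ is marked, $e$ acts at
some stage $t$ with $x_t(e)=x$, that is, $r_t(e)=r_s(e)$. We make two
observations.

First, an injury of $e$ at a stage $t'\ge t$ implies $I$. For if $t'<s$, then
$r_s(e)\ge t'+1>t\ge r_t(e)$, which is impossible.

Secondly, let $x'=(e',r')\neq x$ be unmarked in $m_t$, with $r'\le t$. We claim
that $px'$ implies $I$. If $px'$, then $e'$ acts at a stage $t'>t$ with
$r_{t'}(e')=r'$. The case $e'>e$ is impossible, because the action of $e$ gives
$r_{t'}(e')\ge t+1$. If $e'<e$, then $e$ is injured at $t'$. If $e'=e$, then
$r_{t'}(e)\neq r_t(e)$, so $e$ is injured between $t$ and $t'$. In both cases
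the first observation gives $I$.

Since $px$, the tree $\xi_ex$ has a path $c$ with output $\btrue$ and
$q_u^\land c$. We go through the rounds of the successful simulation at stage
$t$, maintaining that $\dec(uk)\lor I$ holds or $l$ is a prefix of the answers
of $c$. Suppose $l$ is such a prefix. The value of $\xi_e\,x\,l$ is not
$\out\bfalse$, because $c$ has output $\btrue$. So it is a question $(x',i)$,
and $c$ continues with an answer $a$ such that $\hat q_u\,(x',i)\,a$.
\begin{itemize}
\item In case (c), $a=\btrue$ by~\eqref{eq:c}, so the new list is again a prefix.
\item In case (d), either $a=\bfalse$ and the new list is a prefix, or
  $a=\btrue$. Then $px'$ holds, and the second observation gives $I$.
\item In cases (a) and (b), $x'$ has mark $\overline\imath$ in $m_{t+1}$ and
  $\kappa e'=k$. Thus $q_u(x',i)\leftrightarrow uk$, and $a$ decides $uk$.
\end{itemize}
The simulation succeeds, so its last round is not in case (c) or (d). The claim
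follows. \qed
\end{proof}

Iterating the lemma exhausts the injuries.

\begin{lemma}\label{lem:decide}
Assume $\MP$. If $p\redT q_u$ and $\neg\neg uk'$ for all $k'\ne k$, then
$\dec(uk)$.
\end{lemma}
\begin{proof}
Choose $e$ with $\kappa e=k$ such that $\xi_e$ computes the reduction. By
induction on $j$, Lemma~\ref{lem:step} gives
$\dec(uk)\lor\exists s.\,N_s(e)\ge j$. For $j=2^e$, the second alternative
contradicts Lemma~\ref{lem:injury}. \qed
\end{proof}

We obtain the strength of Post's theorem on $\nat$. The same construction shows
that the hypothesis of Fact~\ref{fact:basic}\,(3) cannot be dropped either.

\begin{theorem}\label{thm:nat}
Assuming $\EPF$, the following are equivalent:
\begin{enumerate}
\item $\LEM$,
\item $\MP$ and $\PT$,
\item $\MP$, and $\sdec q{\overline p}\to p\redT q$ for all
  $p,q:\nat\to\Prop$ with $p$ semi-decidable,
\item $\MP$, and $p\redtt q\to p\redT q$ for all $p,q:\nat\to\Prop$.
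\end{enumerate}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:definite} gives $(1)\to(2)$, and Fact~\ref{fact:basic} gives
$(2)\to(3)$ and $(1)\to(4)$. Now assume (3) or (4), and fix $U$. Put $u0:=U$ and
$uk:=\top$ for $k>0$. For the predicates constructed above,
Lemma~\ref{lem:instance} yields $p\redT q_u$, and Lemma~\ref{lem:decide} yields
$\dec U$. \qed
\end{proof}

Since $\MP$ is equivalent to the unrelativised theorem, this says that the two
forms of Post's theorem together amount to excluded middle. The result holds
level by level, and a single oracle already captures the limited principle of
omniscience.

\begin{corollary}\label{cor:levels}
Assume $\EPF$ and $\MP$.
\begin{enumerate}
\item For $n\geq1$, $\Sigma_n$-$\LEM$ holds if and only if $\PT(q)$ holds for all
  $\Sigma_n$ predicates $q$.
\item There is $q:\nat\to\Prop$ such that $\PT(q)$ is equivalent to $\LPO$.
\end{enumerate}
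\end{corollary}
\begin{proof}
For (1), one direction is Corollary~\ref{cor:definite}. For the other, let $U$
be an instance of a $\Sigma_n$ predicate in the previous proof. Then $q_u$ is
$\Sigma_n$ by Lemma~\ref{lem:instance}.

For (2), let $uk:=\dec(Kk)$, where $K$ is the halting problem, so that
$\neg\neg uk$ for all $k$. By Lemmas~\ref{lem:instance} and~\ref{lem:decide},
$\PT(q_u)$ implies $\dec(uk)$, and hence $uk$, for every $k$. So $K$ is
definite, which is $\LPO$. Conversely, under $\LPO$ every $uk$ holds. Then
$q_u(x,i)\leftrightarrow px$, so $q_u$ is definite and $\PT(q_u)$ holds. \qed
\end{proof}

Under $\EPF$ and $\AUC$, the principle $\LPO$ is false, as it would make $K$
decidable. So in a setting with $\EPF$, $\MP$, and $\AUC$, such as the effective
topos~\cite{Hyland}, the predicates $p$ and $q_u$ from (2) are an outright
counterexample to $\PT$.

\section{Discussion}
\label{sec:discussion}

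\textit{Mechanisation}\quad
The proofs in this paper have not been mechanised. Our comments on~\cite{FKM}
concern the statement in its text, and we have not inspected the accompanying
Coq development. By Theorem~\ref{thm:uniform} and Corollary~\ref{cor:pe}, a
formal proof of that statement must carry a further hypothesis, such as
definiteness of the oracle. The corollary drawn in~\cite[Sect.~9]{FKM}, which
characterises $\MP$, is unaffected, since it uses $\PT$ only for a decidable
oracle.

\textit{Related Work}\quad
The definitions, the closure properties in Fact~\ref{fact:basic}, and Post's
theorem for definite oracles are due to Forster, Kirst, and Mück~\cite{FKM}.
They also separate computable from modulus-continuous functionals by inspecting
the first question of a tree, and Section~\ref{sec:lem} develops this kind of
argument. In~\cite{FKM2} they prove the Kleene--Post theorem and Post's other
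theorem, on jumps and the arithmetical hierarchy, the latter from
$\Sigma_n$-$\LEM$. We make no claim about the strength of that theorem.

The obstacle to interleaving is a logical counterpart of the non-sequentiality
of parallel disjunction~\cite{Plotkin}, and of the way computations get stuck on
partial oracles in Sasso's model~\cite{Sasso,KiharaNg}. Describing relative
semi-decidability by an enumeration of finite conditions on the oracle is
classical~\cite{Odifreddi}. What Theorem~\ref{thm:conj} adds is that these
conditions are constructively decided where it matters. The priority method was
brought to synthetic computability by Zeng, Forster, and Kirst~\cite{ZFK}, who
with Nemoto solve Post's problem from $\LPO$~\cite{ZFKN}. We use the method in
the opposite direction, to derive a classical principle. Swan~\cite{Swan} and
Ahman and Bauer~\cite{AhmanBauer} treat oracles through modalities. This gives
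a different notion of reducibility, to which our lower bounds are not claimed to
apply.

\textit{Future Work}\quad
The assumption $\EPF$ cannot be removed from Theorem~\ref{thm:nat}: presheaves on
the two-element chain satisfy $\MP$ and $\WLEMB$, hence $\PT$, but not $\LEM$.
We leave open whether $\MP$ can be omitted from items (2) to (4) of that
theorem. For item (2) this is possible under $\PE$, by Corollary~\ref{cor:pe}.
We also have no oracle-free equivalent of the non-uniform $\PT$ in CIC without
any axiom. Finally, one may ask whether the single oracle in
Corollary~\ref{cor:levels}\,(2) can be chosen semi-decidable. By
Corollary~\ref{cor:semidec}, this asks for a semi-decidable $q$ such that
$q^\lor\redT q$ implies $\LPO$.

\begin{thebibliography}{99}

\bibitem{AhmanBauer}
Ahman, D., Bauer, A.: Sheaves as oracle computations. In: FSCD 2026. LIPIcs,
vol.~378, article 33 (2026). arXiv:2602.22135

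\bibitem{ABHK}
Akama, Y., Berardi, S., Hayashi, S., Kohlenbach, U.: An arithmetical hierarchy
of the law of excluded middle and related principles. In: LICS 2004,
pp.~192--201 (2004)

\bibitem{Bauer}
Bauer, A.: First steps in synthetic computability theory. Electronic Notes in
Theoretical Computer Science \textbf{155}, 5--31 (2006)

\bibitem{ForsterCT}
Forster, Y.: Church's thesis and related axioms in Coq's type theory. In: CSL
2021. LIPIcs, vol.~183, pp.~21:1--21:19 (2021)

\bibitem{FKM}
Forster, Y., Kirst, D., Mück, N.: Oracle computability and Turing reducibility
in the Calculus of Inductive Constructions. In: APLAS 2023. Springer (2023).
Cited from arXiv:2307.15543

\bibitem{FKM2}
Forster, Y., Kirst, D., Mück, N.: The Kleene-Post and Post's theorem in the
Calculus of Inductive Constructions. In: CSL 2024. LIPIcs, vol.~288,
pp.~29:1--29:20 (2024)

\bibitem{FKS}
Forster, Y., Kirst, D., Smolka, G.: On synthetic undecidability in Coq, with an
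application to the Entscheidungsproblem. In: CPP 2019. ACM (2019)

\bibitem{Friedberg}
Friedberg, R.M.: Two recursively enumerable sets of incomparable degrees of
unsolvability. Proceedings of the National Academy of Sciences \textbf{43}(2),
236--238 (1957)

\bibitem{Hyland}
Hyland, J.M.E.: The effective topos. In: The L.E.J. Brouwer Centenary Symposium,
pp.~165--216. North-Holland (1982)

\bibitem{KiharaNg}
Kihara, T., Ng, K.M.: The subTuring degrees. arXiv:2411.06043 (2024)

\bibitem{Muchnik}
Muchnik, A.A.: On the unsolvability of the problem of reducibility in the theory
of algorithms. Doklady Akademii Nauk SSSR \textbf{108}, 194--197 (1956)

\bibitem{Odifreddi}
Odifreddi, P.: Classical Recursion Theory. Elsevier (1992)

\bibitem{Plotkin}
Plotkin, G.D.: LCF considered as a programming language. Theoretical Computer
Science \textbf{5}(3), 223--255 (1977)

\bibitem{Post}
Post, E.L.: Recursively enumerable sets of positive integers and their decision
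problems. Bulletin of the American Mathematical Society \textbf{50}(5), 284--316
(1944)

\bibitem{Richman}
Richman, F.: Church's thesis without tears. Journal of Symbolic Logic
\textbf{48}(3), 797--803 (1983)

\bibitem{Sasso}
Sasso, L.P.: A survey of partial degrees. Journal of Symbolic Logic
\textbf{40}(2), 130--140 (1975)

\bibitem{Swan}
Swan, A.W.: Oracle modalities. arXiv:2406.05818 (2024)

\bibitem{TvD}
Troelstra, A.S., van Dalen, D.: Constructivism in Mathematics, vol.~I.
North-Holland (1988)

\bibitem{ZFK}
Zeng, H., Forster, Y., Kirst, D.: Post's problem and the priority method in CIC.
Abstract, TYPES 2024

\bibitem{ZFKN}
Zeng, H., Forster, Y., Kirst, D., Nemoto, T.: Post's problem in constructive
mathematics. Abstract, CCC 2024

\end{thebibliography}

\appendix

\section{Glossary of Definitions}
\label{sec:glossary}

\paragraph{Types}
We write $\unit$ for the unit type with element $\star$, $X^*$ for lists over
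$X$, $\None$ and $\Some x$ for optional values, and $\langle\cdot,\cdot\rangle$
for a bijection $\nat\times\nat\to\nat$. Types such as $\nat\times\nat$ and
$\nat^*$ are identified with $\nat$ along bijections.

\paragraph{Partial functions}
We use the interface of~\cite[App.~A]{FKM}, with return, bind, unbounded search,
and an undefined value. A partial value $v$ has at most one value. The evaluator
$\rho$ is a total function with
$v\hasvalue z\leftrightarrow\exists s.\,\rho^sv=\Some z$, and $\rho^sv=\Some z$
persists when $s$ grows.

\paragraph{Predicates and reductions}
A predicate $p:X\to\Prop$ has the complement $\overline p:=\lambda x.\,\neg px$.
It is \emph{decidable} if $\forall x.\;px\leftrightarrow fx=\btrue$ for some
$f:X\to\bool$, and \emph{semi-decidable} if
$\forall x.\;px\leftrightarrow\exists n.\,fxn=\btrue$ for some
$f:X\to\nat\to\bool$. We write $p\redm q$ if
$\forall x.\;px\leftrightarrow q(fx)$ for some function $f$. We write
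$p\redtt q$ if a function assigns to each $x$ a list of questions and a truth
table such that, whenever a list of booleans answers these questions according
to $\hat q$, $px$ holds exactly if the table evaluates to $\btrue$ on it.

\paragraph{Axioms}
\begin{itemize}
\item $\LEM:=\forall P.\,P\lor\neg P$ and
  $\WLEM:=\forall P.\,\neg P\lor\neg\neg P$.
\item $\MP$ says that $\neg\neg(\exists n.\,fn=\btrue)\to\exists n.\,fn=\btrue$,
  and $\LPO$ that $\exists n.\,fn=\btrue$ is decided, for all $f:\nat\to\bool$.
\item $\PE:=\forall P\,Q:\Prop.\;(P\leftrightarrow Q)\to P=Q$.
\item $\AUC$ says that every total functional relation is the graph of a
  function.
\item $\EPF$~\cite{Richman,ForsterCT} says that there is
  $\theta:\nat\to(\nat\pto\nat)$ such that every $f:\nat\pto\nat$ has the same
  values as some $\theta_e$. The halting problem is then
  $K\langle e,n\rangle:=\exists z.\,\theta_en\hasvalue z$. It is
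  $\Sigma_1$-complete and undecidable.
\end{itemize}

\section{The Arithmetical Hierarchy}

A predicate on $\nat$ is $\Sigma_0$ and $\Pi_0$ if it is decidable. It is
$\Sigma_{n+1}$ if it is equivalent to $\lambda x.\,\exists k.\,r(x,k)$ with $r$
in $\Pi_n$, and $\Pi_{n+1}$ if it is equivalent to
$\lambda x.\,\forall k.\,r(x,k)$ with $r$ in $\Sigma_n$. A $\Sigma_n$ predicate
is \emph{complete} if all $\Sigma_n$ predicates many-one reduce to it. The
principles $\Sigma_n$-$\LEM$ and $\Sigma_n$-$\DNE$ say that all $\Sigma_n$
predicates are definite and stable, respectively. For $n=1$ they are $\LPO$ and
$\MP$. The following facts are standard (cf.~\cite{ABHK,FKM2}).

\begin{lemma}\label{lem:hierarchy}
The classes $\Sigma_n$ and $\Pi_n$ are closed under substitution of functions and
boolean case distinction, and both are contained in $\Sigma_{n+1}$ and
$\Pi_{n+1}$. For $n\ge1$, $\Sigma_n$ is closed under disjunction and existential
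quantification over $\nat$, and $\Sigma_n$-$\DNE$ implies that all $\Pi_{n-1}$
predicates are definite.
\end{lemma}
\begin{proof}
The first sentence follows by induction on $n$, letting the two branches of a
case distinction share their quantifier and adding dummy quantifiers. Two
existential quantifiers are merged by pairing, and a disjunction is an
existential quantification over a case distinction.

Assume $\Sigma_n$-$\DNE$. By induction on $m\le n$, complements of $\Sigma_m$
predicates are $\Pi_m$ and vice versa. For the latter, if $r$ is $\Sigma_{m-1}$
and hence stable, then $\neg\forall k.\,r(x,k)$ is equivalent to
$\neg\neg\exists k.\,\neg r(x,k)$, and the double negation can be removed. So for
$h$ in $\Pi_{n-1}$, the predicate $\lambda x.\,hx\lor\neg hx$ is $\Sigma_n$. Its
double negation holds everywhere, hence so does the predicate itself. \qed
\end{proof}

\end{document}
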